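# Tight stationarity of all sequences of fixed uncountable cofinality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relative to the axiom I0, it is consistent with GCH that for every $k\ge1$, every sequence of stationary sets $S_n\subseteq\aleph_n\cap\operatorname{cof}(\aleph_k)$, $k<n<\omega$, is tightly stationary. On the cardinals $\aleph_{2n}$ we obtain the same conclusion from hypermeasurable cardinals.

## 1. Introduction

Let $\vec\theta=\langle\theta_n:n<\omega\rangle$ be an increasing sequence of regular cardinals, and let $S_n\subseteq\theta_n$. Following Foreman and Magidor [FM], $\vec S$ is *mutually stationary* if every algebra on a large $H(\chi)$ has an elementary substructure $M$ with $\sup(M\cap\theta_n)\in S_n$ for all $n$. It is *tightly stationary* if $M$ can also be chosen *tight*, meaning that $\vec\theta\in M$ and $M\cap\prod_n\theta_n$ is cofinal in $\prod_n(M\cap\theta_n)$.

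Write $\mathrm{TS}(\vec\theta)$ for the following statement.

> For every regular uncountable $\mu<\sup_n\theta_n$, every sequence of stationary sets $S_n\subseteq\theta_n\cap\operatorname{cof}(\mu)$, indexed by the $n$ with $\theta_n>\mu$, is tightly stationary.

**Previous results.** Foreman and Magidor asked whether mutual stationarity implies tight stationarity. Cummings, Foreman and Magidor [CFM] forced a counterexample on the $\aleph_n$'s. Chen and Neeman [CN] forced counterexamples on every increasing $\omega$-sequence of regular cardinals. Chen [Ch] studied whether any sequence of cardinals can have all its stationary sequences tight, and obtained negative answers in several cases.

The strongest positive results I know are due to Ben-Neria.

* From infinitely many supercompact cardinals, all fixed-cofinality stationary sequences on the $\aleph_n$'s can be *mutually* stationary [BN1].
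* On a sequence of $(+1)$-extendible cardinals, every fixed-cofinality stationary sequence is tightly stationary *in a generic extension* [BN2, Theorem 1.1].
* From cardinals $\kappa_n$ that are $\kappa_n^{+n+3}$-strong, the same can hold on some subsequence of the $\aleph_n$'s [BN2, Theorem 1.2].

The extensions in [BN2] contain new stationary sequences, which those theorems do not cover. To my knowledge, the consistency of $\mathrm{TS}(\vec\theta)$ was not known for any $\vec\theta$.

**Theorem A.** If ZFC + I0 is consistent, then so is ZFC + GCH + $\mathrm{TS}(\langle\aleph_n:1\le n<\omega\rangle)$.

**Theorem B.** Assume GCH. Let $\kappa_0<\kappa_1<\cdots$, where each $\kappa_n$ is the critical point of an elementary embedding $V\to N$ with $\mathcal P(\kappa_n^{+n+3})\subseteq N$. Then an inner model of a generic extension satisfies ZFC + GCH + $\mathrm{TS}(\langle\aleph_{2n}:1\le n<\omega\rangle)$.

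In the model of Theorem A, coordinatewise, mutual and tight stationarity coincide for all sequences of fixed uncountable cofinality on the $\aleph_n$'s. The hypothesis of Theorem A is stronger than Ben-Neria's. The large cardinal hypothesis of Theorem B follows from that of [BN2, Theorem 1.2], after dropping the first cardinal. Thus Theorem B removes the further generic extension from that theorem at no cost in strength. We do not treat countable cofinality.

**Method and credits.** We prove a product theorem for long games in $L(V_{\lambda+1})$, then collapse cardinals, and force the axiom of choice last. Square roots and inverse limits of embeddings come from Martin and Laver [La]; see [Di]. Combining them with condensation is an idea of Cramer [Cr]. Section 5 uses the Bukovský–Dehornoy intersection model [De], types in the style of Gitik's short extender forcing [GU], and Ben-Neria's idea of using extenders that are correct about stationarity.

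**Conventions.** Stronger conditions are smaller. Products have full support. A preorder is $\kappa$-closed if decreasing sequences of length less than $\kappa$ have lower bounds.

## 2. Preliminaries

### 2.1. A criterion for tight stationarity

**Lemma 2.1.** Let $\mu<\theta_0<\theta_1<\cdots$ be regular and uncountable, and let $S_n\subseteq\theta_n\cap\operatorname{cof}(\mu)$ be stationary. Fix $m\ge1$ and put $\Pi=\prod_{n\ge m}\theta_n$. Suppose that for every $F:{}^{<\mu}\Pi\to\Pi$ there are $f_i\in\Pi$, $i<\mu$, such that
$$f_{i+1}>F(\langle f_\xi:\xi\le i\rangle)\text{ pointwise for all }i,\qquad \sup_{i<\mu}f_i(n)\in S_n\text{ for all }n\ge m.\tag{$*$}$$
Then $\vec S$ is tightly stationary.

*Proof.* Fix an algebra with Skolem functions and a constant for $\vec\theta$. Apply the hypothesis to
$$F(\vec f)(n)=\sup\bigl(\mathrm{Sk}(\theta_{m-1}\cup\operatorname{ran}\vec f)\cap\theta_n\bigr),$$
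and let $M_m=\mathrm{Sk}(\{f_i:i<\mu\})$. For $n=m-1,\dots,0$ choose $\delta_n\in S_n$ with $\mathrm{Sk}(M_{n+1}\cup\delta_n)\cap\theta_n=\delta_n$. Let $M_n$ be the hull of $M_{n+1}$ together with a cofinal subset of $\delta_n$ of size $\mu$.

Then $\sup(M_0\cap\theta_n)$ equals $\delta_n$ for $n<m$, and equals $\sup_if_i(n)$ for $n\ge m$. Since $\operatorname{cf}(\mu)>\omega$, each $g\in\prod_n(M_0\cap\theta_n)$ is dominated from $m$ on by a single $f_{i+1}$. Also $g\restriction m\in M_0$. So $M_0$ is tight. ∎

### 2.2. The models

Let $\operatorname{cf}(\lambda)=\omega<\lambda=|V_\lambda|$. Put
$$\mathcal X=V_{\lambda+1},\qquad\mathcal L=L(\mathcal X)=L(\mathcal P(\lambda)).$$
A family $\langle x_u:u\in I\rangle$ in $\mathcal X$ with $I\subseteq V_\lambda$ is coded by one element of $\mathcal X$, using $I$ and $\bigcup_u\{u\}\times x_u$. We suppress this coding.

Let $\mathbb P$ be countably closed. Assume that either $\mathbb P\in V_\lambda$, or $\mathbb P$ is a full-support $\omega$-iteration of forcings in $V_\lambda$ whose closure tends to $\lambda$. For $G\subseteq\mathbb P$ generic,
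$$\mathcal L[G]=L(\mathcal P(\lambda))^{V[G]}.$$
Indeed, bounded subsets of $\lambda$ have names in $V_\lambda$, and no new $\omega$-sequences of such names are added. Conversely, the ground model's $V_\lambda$ and the finite stages of $G$ are coded by a subset of $\lambda$. From these one recovers $G$ and also $\mathcal X$, which consists of the subsets of $V_\lambda$ all of whose rank-initial segments lie in $V_\lambda$.

In $V[G]$ let $\mathbb A=\mathrm{Col}(\lambda^+,\mathcal P(\lambda))$, and let $G'\subseteq\mathbb A$ be generic. Our final models have the form
$$W=\mathcal L[G][G'].$$
As $\mathbb A$ is $\lambda^+$-closed in $V[G]$, the models $W$ and $V[G]$ have the same subsets of $\lambda$. Moreover $W=L[B]$ for some $B\subseteq\lambda^+$. Hence $W$ satisfies ZFC, and GCH holds in $W$ from $\lambda$ on.

### 2.3. Strategies and rules

Fix an infinite cardinal $\mu<\lambda$ and a nonempty preorder $Q$. A *strategy* on $Q$ assigns a dense open subset of $Q$ to each element of ${}^{<\mu}Q$. A sequence $c\in{}^\mu Q$ *follows* a strategy $\sigma$ if $c(i)\in\sigma(c\restriction i)$ for all $i$. A set $T\subseteq{}^\mu Q$ is *large* if every strategy is followed by a member of $T$.

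Without choice we need a relational version. Let $Y$ be a set, and let $R\subseteq{}^{<\mu}(Q\times Y)\times Q\times Y$. A *run* is a sequence $s=\langle(c_i,y_i):i<\xi\rangle$, with $\xi\le\mu$, such that $R(s\restriction i,c_i,y_i)$ for all $i<\xi$. The $y_i$ are the *auxiliary moves*. We call $R$ a *rule* if for every run $s$ of length less than $\mu$, the set $\{c:\exists y\,R(s,c,y)\}$ contains a dense open set.

For preorders $Q_n\in V_\lambda$ and sets $T_n\subseteq{}^\mu Q_n$, consider the following statement.

> $\mathsf P(\mu,\vec Q,\vec T)$: in $\mathcal L$, every rule on $\prod_nQ_n$ has a run of length $\mu$ with $\langle c_i(n):i<\mu\rangle\in T_n$ for every $n$.

It suffices to verify this for $Y=\mathcal X$. For in $\mathcal L$ any nonempty $Y$ is the range of a function $\Phi$ on some $\beta\times\mathcal X$, with $\beta$ an ordinal. At each move use the least $\xi$ for which some $\Phi(\xi,x)$ is an allowed auxiliary move, and play $x$ instead.

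### 2.4. Minimal counterexamples

Suppose $p\in\mathcal X$ codes $(\mu,\vec Q,\vec T)$. A *counterexample for $p$* is a rule $R\subseteq\mathcal X$ with $Y=\mathcal X$ that has no run as required. This is a first-order property of $p$ in $(\mathcal X,\in,R)$.

For $p\in\mathcal X$, let $\mathcal N_p$ be the least admissible level $L_\alpha(\mathcal X)$ containing both $\mathcal X$ and a counterexample for $p$. If there is no such level, take the least admissible level containing $\mathcal X$. The language of $\mathcal N_p$ has a constant for $\mathcal X$.

Call $Z\subseteq\mathcal X$ *$p$-full* if $p\in Z$ and, whenever $\vec a\in Z$ and $\mathcal N_p\models\exists y\in\mathcal X\,\varphi(\vec a,y)$, there is a witness $y\in Z$.

**Lemma 2.2.** Suppose $\mathcal L$ contains a counterexample for $p$.

(a) Some counterexample is definable in $\mathcal N_p$ from an element of $\mathcal X$.

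(b) Let $Z,Z'$ be $p$-full, and let $\pi:(Z,\in)\to(Z',\in)$ be an isomorphism fixing $p$. Then $\mathcal N_p\models\varphi(\vec a)\leftrightarrow\varphi(\pi(\vec a))$ for all $\varphi$ and all $\vec a\in Z$.

*Proof.* For $p$-full $Z$, let $H_Z$ consist of the elements definable in $\mathcal N_p=L_\alpha(\mathcal X)$ from members of $Z$. There is a definable surjection $\alpha\times\mathcal X\to\mathcal N_p$. Choosing the second coordinate in $Z$ and then minimizing the first shows that $H_Z\prec\mathcal N_p$. Also $H_Z\cap\mathcal X=Z$. Taking $Z=\mathcal X$ gives (a).

In (b), $Z$ and $Z'$ have the same transitive collapse $\bar Z$, and $p$ has the same image $\bar p$ under both collapses. By condensation, $H_Z$ and $H_{Z'}$ collapse to levels of $L(\bar Z)$. Each is the least admissible level containing $\bar Z$ and a set $R$ such that $(\bar Z,\in,R)$ satisfies "$R$ is a counterexample for $\bar p$". So the two levels are equal, and $\pi$ extends to an isomorphism $H_Z\to H_{Z'}$. ∎

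## 3. A product theorem from I0

Assume I0, so there is an elementary $j:\mathcal L\to\mathcal L$ with critical point $\kappa_0<\lambda$. Put $\kappa_{n+1}=j(\kappa_n)$; then $\lambda=\sup_n\kappa_n$. Let
$$\nu_0=\kappa_1,\qquad\nu_n=\kappa_{3n}\quad(n\ge1).$$

**Theorem 3.1.** Let $\mu<\kappa_0$. If each $Q_n\in V_{\nu_{n+1}}$ is $\nu_n$-closed and each $T_n\subseteq{}^\mu Q_n$ is large, then $\mathsf P(\mu,\vec Q,\vec T)$ holds.

Let $p$ code $(\mu,\vec Q,\vec T)$, and suppose that $\mathcal L$ contains a counterexample for $p$. Fix a counterexample $R$ definable in $\mathcal N_p$ from some $z\in\mathcal X$, and put $w=\langle p,\vec\nu,z\rangle$.

We will build an increasing chain of $p$-full sets $X_i$, $i<\mu$, and moves $d_i\in X_{i+1}$ that are generic over $X_i$ and whose $n$th coordinates form a member of $T_n$. This will give a run of $R$.

### 3.1. Roots

An *embedding* is a nontrivial elementary map $k:V_\lambda\to V_\lambda$. It belongs to $\mathcal X$, and it acts on $\mathcal X$ by $k(x)=\bigcup_{\beta<\lambda}k(x\cap V_\beta)$. The notation $\operatorname{ran}k$ refers to this action. We write $kl$ for composition and $k(l)$ for application.

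Let $A=\{(\varphi,q,x):q,x\in\mathcal X,\ \mathcal N_q\models\varphi(x)\}$ and $\mathfrak X=(\mathcal X,\in,A)$. Let $\mathcal E$ be the set of embeddings that are elementary for $\mathfrak X$. Both $A$ and $\mathcal E$ are definable in $\mathcal L$ from $\lambda$, so $j$ fixes them. Preserving any one formula is a first-order property in $\mathfrak X$. Hence for $k,l\in\mathcal E$ we have $k(l)\in\mathcal E$, and $k(l)\,k=kl$.

Say that $k$ *has roots in* a set $B$ of embeddings if for all $a,b\in\mathcal X$ and $\gamma<\operatorname{crit}k$ there is $l\in B$ with
$$l(a)=k(a),\qquad b\in\operatorname{ran}l,\qquad\operatorname{crit}l>\gamma.$$
If $k\in B$ is elementary for $(\mathcal X,\in,B)$, then $k$ has roots in $B$. To see this, apply $k$ to the parameters $a,k(a),b,\gamma$ of the required existence statement. The resulting statement is witnessed by $k$ itself.

Let $\mathcal E_0$ be the set of embeddings preserving $A$ and its complement. These are elementary for $(\mathcal X,\in)$. Let $\mathcal E_{r+1}$ consist of the members of $\mathcal E_r$ that have roots in $\mathcal E_r$. Each $\mathcal E_r$ is definable in $\mathfrak X$. By induction, $\mathcal E\subseteq\mathcal E_r$ for every $r<\omega$.

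**Lemma 3.2.** Let $a\in\mathcal X$, $\gamma<\kappa_0$ and $\theta<\kappa_3$.

(a) There is $e\in\mathcal E$ with $a\in\operatorname{ran}e$, $\operatorname{crit}e>\gamma$, and $e(\kappa_s)=\kappa_{s+1}$ for all $s$.

(b) There is $g\in\mathcal E$ with $a\in\operatorname{ran}g$, $\operatorname{crit}g>\kappa_0$, $g(\kappa_1)>\theta$, $g(\kappa_2)=\kappa_3$, and $g(\kappa_s)=\kappa_{s+2}$ for $s\ge3$.

For any such $e$ and $g$ we have $ge(\nu_s)=\nu_{s+1}$ for all $s$, and $ge(\kappa_0)>\theta$.

*Proof.* Let $j_t=j^t(j\restriction V_\lambda)$, where $j^t$ is the $t$-fold composite. Then $j_t\in\mathcal E$ is elementary for $(\mathcal X,\in,\mathcal E)$, has critical point $\kappa_t$, and sends $\kappa_s$ to $\kappa_{s+1}$ for $s\ge t$. For (a), take a root of $j_0$ agreeing with it on $\vec\kappa$.

For (b), apply $j_3$ to the desired statement. We then need $g'\in\mathcal E$ with $j_3(a)\in\operatorname{ran}g'$, $\operatorname{crit}g'>\kappa_0$, $g'(\kappa_1)>\theta$, $g'(\kappa_2)=\kappa_4$, and $g'(\kappa_s)=\kappa_{s+2}$ for $s\ge4$. A root of $j_1j_1$ agreeing with it on $\vec\kappa$ provides this. The last assertion is a direct computation. ∎

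### 3.2. Inverse limits

Fix an increasing sequence of ordinals $\langle\bar\nu_s:s<\omega\rangle$ with supremum $\bar\lambda<\kappa_0$. It will be specified in §3.3. For a sequence $\vec l$ of embeddings, write $l_{<n}=l_0\cdots l_{n-1}$.

A *tower* is a sequence $\vec l$ in $\mathcal E_0$ such that for all $r$ and $s$, all sufficiently large $n$ satisfy
$$l_n\in\mathcal E_r,\qquad\operatorname{crit}l_n>\bar\nu_s,\qquad l_{<n}(\bar\nu_s)=\nu_s.$$
The *thread* of $\bar x\in V_{\bar\lambda+1}$ is the sequence
$$x_n=\bigcup_s\ \lim_t\ l_nl_{n+1}\cdots l_t(\bar x\cap V_{\bar\nu_s}),$$
where each limit is eventually constant. It satisfies $l_n(x_{n+1})=x_n$. Put $l_\infty(\bar x)=x_0$. The map $l_\infty:V_{\bar\lambda+1}\to\mathcal X$ is injective and preserves $\in$ and $\notin$. Here note that it sends sets of rank $\bar\lambda$ to sets of rank $\lambda$.

Conversely, every sequence in $\mathcal X$ with $l_n(x_{n+1})=x_n$ is a thread. The corresponding $\bar x$ depends only on the sequence: $\bar x\cap V_{\bar\nu_s}$ is the eventual value of $x_n\cap V_{\bar\nu_s}$.

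**Lemma 3.3.** Let $\vec k,\vec l$ be towers with $k_\infty(\bar p)=l_\infty(\bar p)=p$.

(a) $\mathcal N_p\models\varphi(k_\infty(\bar a))\leftrightarrow\varphi(l_\infty(\bar a))$ for every $\varphi$ and every finite tuple $\bar a$ from $V_{\bar\lambda+1}$.

(b) $\operatorname{ran}k_\infty$ is $p$-full.

*Proof.* We first prove an extension property.

> If $\mathcal N_p\models\exists y\in\mathcal X\,\varphi(k_\infty(\bar a),y)$, then there is a tower $\vec k'$ such that $k'_\infty$ agrees with $k_\infty$ on $\bar a$ and $\bar p$, and $\operatorname{ran}k'_\infty$ contains a witness.

Include $\bar p$ and $\langle\bar\nu_s\rangle_s$ in $\bar a$. Let $a_n$ and $p_n$ be the threads of $\bar a$ and $\bar p$. Choose $m$ and $r_n\to\infty$ such that $k_n\in\mathcal E_{r_n+1}$ for $n\ge m$. As $k_{<m}$ preserves $A$ and its complement, there is $b_m$ with $\mathcal N_{p_m}\models\varphi(a_m,b_m)$.

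Keep $k'_n=k_n$ for $n<m$. For $n\ge m$, recursively choose a root $k'_n\in\mathcal E_{r_n}$ of $k_n$ and an element $b_{n+1}$ with
$$k'_n(a_{n+1})=a_n,\qquad k'_n(b_{n+1})=b_n.$$
Take $\operatorname{crit}k'_n$ above each $\bar\nu_s<\operatorname{crit}k_n$ with $s\le n$. Then $\vec k'$ is a tower, $\bar a$ has the same thread in it, and the witness $k_{<m}(b_m)$ lies in $\operatorname{ran}k'_\infty$.

For (a), apply the extension property $\omega$ times, alternating between the two towers. Maintain a growing finite subset of $V_{\bar\lambda+1}$, starting with $\bar a$ and $\bar p$. At each step keep the values on the current finite set, and add to that set a preimage of the new witness. With bookkeeping, we get a countable set and two $\in$-embeddings of it into $\mathcal X$ with $p$-full ranges. On $\bar a$ and $\bar p$ they agree with $k_\infty$ and $l_\infty$ respectively. Now apply Lemma 2.2(b).

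For (b), the extension property gives a witness $k'_\infty(\bar b)$. By (a), $k_\infty(\bar b)$ is also a witness. ∎

### 3.3. The main construction

Put $w_0^*=w$. We choose $g_n,e_n$ as in Lemma 3.2, and $w^*_{n+1}$ with
$$w_n^*=g_ne_n(w^*_{n+1}).$$
All critical points will exceed $\mu$.

Given $w^*_n$, let $Q_n^*$ and $T_n^*$ be its components corresponding to $Q_n$ and $T_n$. The composite of the earlier embeddings sends $\nu_0,\nu_1$ to $\nu_n,\nu_{n+1}$. So $Q_n^*\in V_{\kappa_3}$ is $\kappa_1$-closed, and $T^*_n$ is large. Take a limit ordinal $\theta\in(\kappa_1,\kappa_3)$ with $Q^*_n\in V_\theta$.

* Choose $g_n$ by Lemma 3.2(b) for this $\theta$, with $w^*_n,\theta\in\operatorname{ran}g_n$.
* Since $g_n^{-1}(\theta)<\kappa_1$, fewer than $\kappa_1$ strategies on $Q^*_n$ lie in $\operatorname{ran}g_n$. Their pointwise intersection is a strategy. Choose $c^*_n\in T^*_n$ following it.
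* Choose $e_n$ by Lemma 3.2(a), with $g_n^{-1}(w^*_n)\in\operatorname{ran}e_n$ and $\operatorname{crit}e_n>\gamma_n$. Here $\gamma_n<\kappa_0$ exceeds $\mu$ and the ranks of the objects $\bar Q_m,\bar\nu_m$ defined at the stages $m<n$.
* Let $\bar Q_n,\bar\nu_n$ be the components of $w^*_{n+1}$ corresponding to $Q_n,\nu_n$. They lie in $V_{\kappa_0}$ because $g_ne_n(\kappa_0)>\theta$.

The $\bar\nu_n$ increase, and their supremum is below $\kappa_0$. We use this sequence in §3.2. Now put
$$h_n=g_{<n}(g_n),\qquad k_n=g_{<n+1}(e_n),\qquad(w_n,Q'_n,c_n)=g_{<n}(w^*_n,Q^*_n,c^*_n),$$
and let $u_n=\langle h_n,Q'_n,c_n\rangle$. These objects have the following properties.

1. $h_n,k_n\in\mathcal E$, $\operatorname{crit}h_n>\kappa_0$, and $\operatorname{crit}k_n>\gamma_n$.
2. $w_0=w$ and $k_n(w_{n+1})=w_n$. For $m\le n$, the components of $w_{n+1}$ corresponding to $Q_m,\nu_m$ are $\bar Q_m,\bar\nu_m$. In particular $k_n(\bar Q_n)=Q'_n$, $k_{<n}(Q'_n)=Q_n$, and $\vec k$ is a tower.
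3. $w_n,k_n\in\operatorname{ran}h_m$ for $m\le n$, and $u_n\in\operatorname{ran}h_m$ for $m<n$.
4. $k_{<n}(c_n)\in T_n$, and $c_n$ follows every strategy on $Q'_n$ that lies in $\operatorname{ran}h_n$.

For (2), compute $k_n(w_{n+1})=g_{<n+1}(e_n(w^*_{n+1}))=w_n$, and recall that each $g_m$ fixes $V_{\kappa_0}$ pointwise. For (3), the identity $g_{<m+1}=h_mg_{<m}$ gives $\operatorname{ran}g_{<n+1}\subseteq\operatorname{ran}h_m$ for $m\le n$. Properties (1) and (4) follow by elementarity.

For $u=\langle h,Q,c\rangle$ and $i<\mu$, define
$$Z(u,i)=\{f(c\restriction i):f\in\operatorname{ran}h,\ f:{}^iQ\to\mathcal X\}.$$
This definition is first-order over $(\mathcal X,\in)$. Put $Z^n_i=Z(u_n,i)$ and $Z_i^{\le n}=\bigcap_{m\le n}Z^m_i$.

5. The sets $Z^n_i$ increase with $i$ and are closed under sequences of length at most $\mu$. They include $\operatorname{ran}h_n$, hence $V_{\kappa_0}$, and $c_n(\xi)\in Z^n_i$ for $\xi<i$.
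6. $c_n(i)$ belongs to every dense open subset of $Q'_n$ that lies in $Z^n_i$.
7. $Z^n_i\prec\mathfrak X$ and $Z^{\le n}_i\prec\mathfrak X$.

Property (5) holds because $\operatorname{crit}h_n>\kappa_0>\mu$ and $Q'_n\in\operatorname{ran}h_n$. For (6), write the dense open set as $f(c_n\restriction i)$. Apply (4) to the strategy that answers $s$ with $f(s)$ when this is defined and dense open, and with $Q'_n$ otherwise.

The first part of (7) is the proof of Łoś's theorem. A function on ${}^iQ'_n$ choosing witnesses exists in $\mathcal X$ by choice in $V$, so one exists in $\operatorname{ran}h_n$. The second part follows by induction on $n$. Suppose $\mathfrak X\models\exists x\,\varphi(a,x)$ with $a\in Z^{\le n}_i$. Then $\mathfrak X\models\exists x\in Z(u_n,i)\,\varphi(a,x)$. By (3), the parameters of this statement lie in $Z^{\le n-1}_i\prec\mathfrak X$, so it has a witness there.

Finally, put
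$$X_i=\bigcap_mZ(k_{<m}(u_m),i),\qquad d_i=\langle k_{<n}(c_n(i)):n<\omega\rangle\in\prod_nQ_n.$$
By elementarity of the $k_{<m}$, the sets $X_i$ increase, contain $w$, and are closed under sequences of length at most $\mu$. By (4), $\langle d_i(n):i<\mu\rangle\in T_n$.

Moreover $d_i\in X_{i+1}$. It suffices to check that $d_i(n)\in Z(k_{<m}(u_m),i+1)$ for all $m,n$. If $n\ge m$, then $k_m\cdots k_{n-1}(c_n(i))\in Z^m_{i+1}$ by (3) and (5), and we apply $k_{<m}$. If $n<m$, apply $k_{<m}$ to the inclusion $\bar Q_n\subseteq Z^m_{i+1}$.

**Lemma 3.4.** Each $X_i$ is $p$-full. If $D\subseteq\prod_nQ_n$ is dense open and definable in $\mathcal N_p$ from a member of $X_i$, then $d_i\in D$.

*Proof.* Put
$$v_n=\langle w_n,\ u_n,\ k_n(u_{n+1}),\ k_nk_{n+1}(u_{n+2}),\dots\rangle.$$
Thus $k_n(v_{n+1})$ is $v_n$ with $u_n$ omitted. Call $l$ *$n$-suitable* if
$$l\in\mathcal E_n,\qquad\operatorname{crit}l>\gamma_n,\qquad l(v_{n+1})=k_n(v_{n+1}).$$
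By (3), this is definable in $\mathfrak X$ from members of $Z^{\le n}_i$. If each $l_n$ is $n$-suitable, then $l_{<n}(v_n)=k_{<n}(v_n)$ for all $n$. In particular $\vec l$ is a tower, $l_{<n}(u_n)=k_{<n}(u_n)$, and $l_{<n}(c_n(i))=d_i(n)$.

Fix $a\in X_i$. We may assume that $a$ codes $p$. We construct $a_n\in Z^{\le n}_i$ and $n$-suitable $l_n\in\mathcal E_{n+1}\cap Z^{\le n}_i$ with $a_0=a$ and $l_n(a_{n+1})=a_n$.

Given $a_n$, some root of $k_n$ in $\mathcal E_{n+1}$ is $n$-suitable and has $a_n$ in its range. By (7) there is such an $l_n$ in $Z^{\le n}_i$. Then $a_{n+1}=l_n^{-1}(a_n)$ lies in $Z^{\le n}_i$. It also lies in $Z^{n+1}_i$, because
$$l_{<n+1}(a_{n+1})=a\in Z(k_{<n+1}(u_{n+1}),i)=Z(l_{<n+1}(u_{n+1}),i).$$

*Fullness.* Let $\langle x_m\rangle$ be any thread of $\vec l$. The set $Z^m_i$ includes $V_{\kappa_0}$, contains every $l_n$ with $n\ge m$, and is countably closed. So $x_m\in Z^m_i$. Applying $l_{<m}$ for each $m$ gives $x_0\in X_i$. Hence
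$$a\in\operatorname{ran}l_\infty\subseteq X_i.$$
By Lemma 3.3(b), $\operatorname{ran}l_\infty$ is $p$-full. Since $a$ was arbitrary, $X_i$ is $p$-full.

*Genericity.* Suppose $D$ is definable from $a$. Let $\mathcal K_n$ be the set of $n$-suitable $l$ with $l(a_{n+1})=a_n$. For $\bar q\in\bar Q_n$ put
$$O_n(\bar q)=\{r\in Q'_n:\exists l\in\mathcal K_n\ \ r\le l(\bar q)\}.$$
This open set belongs to $Z^n_i$. By (6), $c_n(i)$ either belongs to it or has no extension in it.

Since $l_n\in\mathcal E_{n+1}$, there is $l'_n\in\mathcal K_n$ with $c_n(i)\in\operatorname{ran}l'_n$. The preimage of $c_n(i)$ lies in $\bar Q_n$, so it is fixed by $l'_m$ for $m>n$. Thus both $a$ and $d_i$ lie in $\operatorname{ran}l'_\infty$. By Lemma 3.3(b), there is $\bar q\in\prod_n\bar Q_n$ such that $l'_\infty(\bar q)\in D$ and $l'_\infty(\bar q)\le d_i$.

Then $l'_n(\bar q_n)\le c_n(i)$, so $c_n(i)$ has an extension in $O_n(\bar q_n)$. It therefore belongs to $O_n(\bar q_n)$. Choose $l''_n\in\mathcal K_n$ with $c_n(i)\le l''_n(\bar q_n)$. Applying $l''_{<n}$ for each $n$ gives
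$$d_i\le l''_\infty(\bar q).$$
The towers $\vec l'$ and $\vec l''$ share the thread $\langle a_n\rangle$. So Lemma 3.3(a) gives $l''_\infty(\bar q)\in D$. As $D$ is open, $d_i\in D$. ∎

*Proof of Theorem 3.1.* We choose $y_i\in X_{i+1}$ so that $s=\langle(d_i,y_i):i<\mu\rangle$ is a run of $R$. At stage $i$ we have $s\restriction i\in X_i$. The interior of $\{c:\exists y\,R(s\restriction i,c,y)\}$ is dense open and definable from $w$ and $s\restriction i$, so it contains $d_i$. Since $d_i\in X_{i+1}$ and $X_{i+1}$ is $p$-full, an appropriate $y_i$ exists in $X_{i+1}$.

For each $n$ we have $\langle d_i(n):i<\mu\rangle\in T_n$. This contradicts the choice of $R$. ∎

Put $\tau_n=\kappa_{3n}$.

**Corollary 3.5.** For every $m$, every countably closed $\mathbb B\in V_{\tau_m}$ forces the following. If $\mu<\tau_m$, and for each $n>m$ the preorder $Q_n\in V_{\tau_{n+1}}$ is $\tau_n$-closed and $T_n\subseteq{}^\mu Q_n$ is large, then $\mathsf P(\mu,\langle Q_n\rangle_{n>m},\langle T_n\rangle_{n>m})$ holds.

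*Proof.* For $m=0$, the embedding $j$ lifts to $\mathcal L[G]=L(V_{\lambda+1})^{V[G]}$. Apply Theorem 3.1 in $V[G]$ with $Q_0$ trivial. The statement just proved is a first-order statement about $\vec\kappa$ in $\mathcal L$. Applying $j^{3m}$ to it gives the general case. ∎

## 4. Proof of Theorem A

Put $\tau_{-1}=\omega_1$. Force with the full-support iteration of the collapses $\mathrm{Col}(\tau_{n-1},<\tau_n)$, and form $W$ as in §2.2. Then $W$ satisfies GCH, and $\tau_n=\aleph_{n+2}^W$.

Fix $\mu=\aleph_k^W$ with $k\ge1$, and choose $m$ with $\mu<\tau_{m-1}$. From now on, $V$ and $\mathcal L$ denote their extensions by the first $m$ collapses, so the conclusion of Corollary 3.5 holds. Let $\mathbb P$ be the remaining iteration, and let $\mathbb P_n$ be its part before stage $n$. In $\mathbb P*\dot{\mathbb A}\in\mathcal L$, decreasing sequences of length at most $\mu$ have canonical lower bounds, given by coordinatewise unions.

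Suppose $(p^0,\dot a^0)$ forces that $\dot S_n\subseteq\tau_n\cap\operatorname{cof}(\mu)$ is stationary for $n>m$, and that $\dot F$ is a function as in Lemma 2.1 for $\prod_{n>m}\tau_n$. It suffices to find an extension forcing that some sequence satisfies $(*)$.

### 4.1. Term forcing

We use Laver's term forcing; see [Cu]. Let $\mathbb T_n$ consist of the $\mathbb P_n$-names for conditions in $\mathrm{Col}(\tau_{n-1},<\tau_n)$. Names forced to be equal are identified, and the order is forced extension. We regard $\mathbb P$ and $\prod_{n\ge m}\mathbb T_n$ as two orders on the same set. The identity is a projection from the second, the *term order*, to the first.

The *support* of $t\in\mathbb T_n$ is the set of $\beta<\tau_n$ whose collapsing function $t$ may mention. It has size less than $\tau_{n-1}$, since $\mathbb P_n$ is $\tau_{n-1}$-c.c. We write $t\restriction I$ and $\mathbb T_n\restriction I$ for restriction to supports contained in $I$. For $\gamma<\tau_n$ we may take $\mathbb T_n\restriction\gamma\in V_{\tau_n}$. The forcing $\mathbb T_n$ is $\tau_{n-1}$-closed, and it is $\tau_n$-Knaster by the $\Delta$-system lemma.

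By closure and the chain condition, each subset of $\tau_n$ in $W$ is added by $\mathbb P_{n+1}*\mathrm{Col}(\tau_n,<\theta)$ for some $\theta<\tau_{n+1}$. No new $\omega$-sequences are added. So after strengthening $(p^0,\dot a^0)$ we may assume that $\dot S_n$ is a name for
$$\mathbb I_n=\mathbb P_{n+1}*\mathrm{Col}(\tau_n,<\theta_n),\qquad\tau_n<\theta_n<\tau_{n+1}.$$
Put $\theta_m=\tau_m$. For $n>m$, the term order on $\mathbb I_n$ is $B_n\times U_n\times C_n$, where
$$B_n=\Bigl(\prod_{m\le s<n}\mathbb T_s\Bigr)\times(\mathbb T_n\restriction\theta_{n-1}),\qquad U_n=\mathbb T_n\restriction[\theta_{n-1},\tau_n),\qquad C_n=\mathbb T_{n+1}\restriction\theta_n.$$
Here $|B_n|<\tau_n$, and $C_n$ is $\tau_n$-closed.

Let $Q_n=\tau_n\times U_n\times C_n$, preordered by
$$(\gamma,r,q)\le(\gamma',r',q')\iff\gamma\ge\gamma'\text{ and }q\le q'.$$
The middle coordinate does not affect the order. Thus $Q_n\in V_{\tau_{n+1}}$ is $\tau_n$-closed.

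Given $c\in{}^\mu Q_n$, let $\gamma_i,r_i$ be the first two coordinates of $c(2i)$, and let $q_i$ be the last coordinate of $c(2i+1)$. For $t=(b,r^t,q^t)\in B_n\times U_n\times C_n$, let $T_n(t)$ be the set of $c$ such that:

* the $\gamma_i$ increase, the support of $r^t$ is contained in $\gamma_0$, and the $q_i$ decrease below $q^t$;
* there are $r\le r^t$ and a lower bound $q$ of the $q_i$ such that $r\restriction\gamma_{i+1}=r_i$ for all $i$, and $(b,r,q)\Vdash_{\mathbb I_n}\sup_i\gamma_i\in\dot S_n$.

**Lemma 4.1.** In the term order below $p^0\restriction\mathbb I_n$, the set of $t$ for which $T_n(t)$ is large contains a dense open set.

*Proof.* Otherwise the $t$ for which $T_n(t)$ is not large are dense below some $t_0\le p^0\restriction\mathbb I_n$. Let $H\ni t_0$ be generic for $B_n\times U_n\times C_n$. Let $H_C$ be its last factor, and let $H'$ be the induced $\mathbb I_n$-generic. By Easton's lemma, $\tau_n$ is regular in $V[H]$.

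The set $S=\dot S_n^{H'}$ is stationary in $V[H']$, where $\tau_n=\tau_{n-1}^+$, and its members have cofinality $\mu$ in $V$. The quotient leading from $V[H']$ to $V[H]$ is $H'$ with the term order. This quotient is $\mu^+$-closed. Indeed, a decreasing sequence of length at most $\mu$ lies in $V$. Its coordinatewise union is its greatest lower bound in $\mathbb I_n$, and so belongs to $H'$.

We now use a theorem of Shelah (see [Ei, §3]): if $\mu<\rho$ are regular, then $\rho^+\cap\operatorname{cof}(\mu)\in I[\rho^+]$, and consequently $\mu^+$-closed forcing preserves its stationary subsets. Thus $S$ is stationary in $V[H]$.

For each $\delta\in S$, some $(b,r,q)\in H$ forces $\delta\in\dot S_n$. Since $|B_n|<\tau_n$, a single $b$ works on a stationary set $S'\subseteq S$. Strengthening $b$, fix $t=(b,r^t,q^t)\in H$ for which $T_n(t)$ is not large. Let $\sigma\in V$ be a strategy followed by no member of $T_n(t)$.

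In $V[H_C]$ the cardinal $\tau_n$ is inaccessible. Take there a club $E\subseteq\tau_n$ and a continuous increasing chain $\langle N_\gamma:\gamma\in E\rangle$ of elementary submodels of a large $H(\chi)$, each of size less than $\tau_n$, such that:

* $Q_n,\sigma,t,H_C\in N_\gamma$ and $N_\gamma\cap V_{\tau_n}=V_\gamma$;
* $N_\gamma$ is closed under $\mu$-sequences whenever $\operatorname{cf}(\gamma)>\mu$.

Choose $\delta\in S'$ that is a limit of points of $E$ of $V$-cofinality $\tau_{n-1}$. Choose $(b,r,q)\in H$ below $t$ forcing $\delta\in\dot S_n$.

Work in $V[H_C]$. Let $\langle\gamma_i:i<\mu\rangle$ be an increasing sequence of such points, cofinal in $\delta$, and put $r_i=r\restriction\gamma_{i+1}$. The support of $r$ has size less than $\tau_{n-1}$. So the support of $r_i$ is bounded in $\gamma_{i+1}$, and $r_i\in N_{\gamma_{i+1}}$.

We build $c$ following $\sigma$, with $c\restriction2i\in N_{\gamma_i}$. Choose $(\gamma,r',q')\in\sigma(c\restriction2i)\cap N_{\gamma_i}$ and put $c(2i)=(\gamma_i,r_i,q')$, which lies in the same open set. Next choose
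$$c(2i+1)\in\sigma(c\restriction(2i+1))\cap N_{\gamma_{i+1}}$$
whose last coordinate $q_i$ lies in $H_C$ and extends $q^t$ and all earlier $q_\xi$. This is possible by closure, genericity and elementarity.

The sequence $c$ belongs to $V$. The conditions $q$ and $q_i$, $i<\mu$, have a common lower bound in $H_C$. Hence $c\in T_n(t)$, a contradiction. ∎

By countable closure, choose $p^1\le p^0$ in the term order such that $T_n=T_n(p^1\restriction\mathbb I_n)$ is large for every $n>m$.

### 4.2. The rule

We define in $\mathcal L$ a rule on $\prod_{n>m}Q_n$. Write $\gamma^n_i,r^n_i,q^n_i$ for the data read from the $n$th coordinates of the moves, and put $f_i=\langle\gamma^n_i:n>m\rangle$.

At stage $2i+1$, the auxiliary move must be a condition $(p_i,\dot a_i)\in\mathbb P*\dot{\mathbb A}$ such that:

* it extends $(p^1,\dot a^0)$ and all earlier such conditions, and on the first coordinate these extensions hold in the term order;
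* for each $n>m$, the $U_n$-coordinate of $p_i$ extends $r^n_i$, and its $C_n$-coordinate equals $q^n_i$;
* it decides $\dot F(\langle f_\xi:\xi\le i\rangle)$, say to be $F_i$.

At stage $2i+2$, each $\gamma^n_{i+1}$ must exceed $F_i(n)$ and the support of the $U_n$-coordinate of $p_i$. The other stages carry no requirement.

There is one exception. At stage $2i+1$, let $p'$ be the coordinatewise union of $p^1$ and the earlier $p_\xi$. Suppose that for some $n$, either $r^n_i$ is incompatible with the $U_n$-coordinate of $p'$, or $q^n_i$ does not extend the $C_n$-coordinate of $p'$. Then the run is *spoiled*, and this move and all later moves are allowed.

To see that this is a rule, only an odd stage $2i+1$ of an unspoiled run needs attention. We may assume that all the $r^n_i$ are compatible with $p'$. Moves whose $C$-coordinates are incompatible with those of $p'$ are allowed, and they form an open set. Given $C$-coordinates extending those of $p'$, add them and the $r^n_i$ to $p'$. Then extend to decide the value of $\dot F$. By the projection property this extension can be taken in the term order. Its $C$-coordinates, and all stronger ones, give allowed moves.

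By Corollary 3.5, there is a run of length $\mu$ whose $n$th coordinate sequence lies in $T_n$ for every $n>m$. Let $r^n,q^n$ witness this membership.

This run is never spoiled. The $q^n_i$ decrease as required. By induction, the $U_n$-coordinate of each $p_\xi$ extends $r^n\restriction\gamma^n_{\xi+1}$ and has support contained in $\gamma^n_{\xi+1}$. So its union with $r^n$ is a condition. The same holds for $p^1$ and for increasing unions of these coordinates. In particular $r^n_i$ is always compatible with $p'$.

Take the canonical lower bound of the $(p_i,\dot a_i)$, and add $r^n$ and $q^n$ to its $U_n$- and $C_n$-coordinates for all $n>m$. The resulting condition forces $\sup_if_i(n)\in\dot S_n$ for all $n>m$. It also forces $f_{i+1}>\dot F(\langle f_\xi:\xi\le i\rangle)$ for all $i$. Lemma 2.1 now gives Theorem A. ∎

## 5. Proof of Theorem B

This section is independent of Sections 3 and 4. Assume the hypothesis of Theorem B. Put $\lambda_n=\kappa_n^{+n+3}$ and $\lambda=\sup_n\kappa_n$. Let $E_n$ be the $(\kappa_n,\lambda_n)$-extender derived from the given embedding, with ultrapower $i_n:V\to N_n$.

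The factor map from $N_n$ to the original target model has critical point above $\lambda_n$, if it has one. Hence $H(\lambda_n)\subseteq N_n$, the model $N_n$ is closed under $\kappa_n$-sequences, and every subset of $\lambda_n$ that is stationary in $N_n$ is stationary in $V$.

### 5.1. The intersection model

Let $M_0=V$ and $M_{n+1}=\mathrm{Ult}(M_n,j_n(E_n))$, with iteration maps $j_n:V\to M_n$ and $j_{n,n+1}:M_n\to M_{n+1}$. The map $j_n$ fixes $\kappa_m$ and $\lambda_m$ for $m\ge n$. In this section put
$$\mathcal X=\bigcap_nV_{\lambda+1}^{M_n},\qquad\mathcal L=L(\mathcal X).$$
The set $\mathcal X$ is definable in $M_m$ from $j_m(\vec E)$, and is closed there under $\kappa_m$-sequences. Hence $\mathcal L\subseteq\bigcap_mM_m$ and $\mathcal X=V_{\lambda+1}^{\mathcal L}$. Also $\mathcal L$ and $M_m$ have the same $V_{\kappa_m}$.

The forcing $\mathrm{Col}(\lambda^+,\mathcal X)^{\mathcal L}$ is $\kappa_m$-closed in each $M_m$, since its conditions are coded in $\mathcal X$. So adjoining a $V$-generic for it to $\mathcal L$ adds no sets of rank below $\lambda$ and no $\omega$-sequences from $\mathcal X$. This gives a ZFC model $V^*$ with $V_{\lambda+1}^{V^*}=\mathcal X$, to which Section 2 applies. In $V^*$, GCH holds below $\lambda$ and $\lambda_n=\kappa_n^{+n+3}$.

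**Proposition 5.1.** Let $\mu<\kappa_0$ be regular and uncountable, and let $S_n\subseteq\lambda_n\cap\operatorname{cof}(\mu)$ be stationary in $\mathcal L$. Put $Q_n=(\lambda_n,\ge)$ and $T_n=\{c\in{}^\mu\lambda_n:\sup c\in S_n\}$. Then $\mathsf P(\mu,\vec Q,\vec T)$ holds.

*Proof.* Suppose not. Let $p$ code these data, and fix a counterexample $R$ definable in $\mathcal N_p$ from some $w\in\mathcal X$ that codes $p$ and $\vec S$. We work in $V$.

**Systems.** A *system* $a$ consists of lengths $\ell_n<\kappa_0$ and functions
$$a_n:\prod_{m<n}{}^{\ell_m}\kappa_m\to{}^{\ell_n}\lambda_n.$$
Its *seeds* are defined recursively by $s_n=j_n(a_n)(s_0,\dots,s_{n-1})$. Put
$$H_n(a)=\{j_n(f)(s_0,\dots,s_{n-1}):f\in V\}\prec M_n,\qquad X(a)=\mathcal X\cap\bigcap_nH_n(a).$$
Since $s_n\in H_n(a)$, we have $H_{n+1}(a)\subseteq H_n(a)$. The set $X(a)$ is closed under sequences of length less than $\kappa_0$.

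A *term* $t$ is a sequence of functions $t_n:\prod_{m\le n}{}^{\ell_m}\kappa_m\to\mathcal P(V_{\kappa_n}\setminus V_{\kappa_{n-1}})$, where $\kappa_{-1}=0$. Its value is
$$t^a=\bigcup_nj_{n+1}(t_n)(s_0,\dots,s_n).$$
The values of terms are exactly the members of $X(a)$. Indeed, $t^a$ is definable in each $M_m$ from members of $H_m(a)$. Conversely, a member of $X(a)$ can be cut into pieces at the ranks $j_{n+1}(\kappa_n)$, and its $n$th piece lies in $H_{n+1}(a)$.

A system $b$ *extends* $a$ if its lengths are at least those of $a$, and each $b_n(\vec x)$ end-extends the value of $a_n$ at the coordinatewise restriction of $\vec x$. We suppress such restrictions from now on. Terms for $a$ are then terms for $b$ with the same values. Chains of systems of length less than $\kappa_0$ have unions.

**Claim 1.** If $x\in\mathcal X\cap H_m(a)$, then $x\in X(b)$ for some extension $b$ of $a$ that agrees with $a$ below level $m$.

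Define $b_n$ for $n\ge m$ recursively, maintaining $x\in H_n(b)$. Since $x\in M_{n+1}$, elementarity gives $f,\xi\in H_n(b)$ with $\xi<\lambda_n$ and $x=j_{n,n+1}(f)(\xi)$. Append to $a_n$ a function representing $\xi$. Then $x\in H_{n+1}(b)$, which proves the claim.

**Types.** For $s\in{}^{<\kappa_0}\lambda_n$, define its types at level $n$ by
$$\mathrm{tp}_0(s)=\{Z\subseteq{}^{<\kappa_0}\kappa_n:s\in i_n(Z)\},$$
$$\mathrm{tp}_{r+1}(s)=\bigl(\mathrm{tp}_r(s),\ \{\mathrm{tp}_r(s'):s\subseteq s'\in{}^{<\kappa_0}\lambda_n\}\bigr).$$
By GCH there are at most $\kappa_n^{+r+2}$ many $r$-types at level $n$. Write $a\sim b$ if the systems have the same lengths and, for some $r_n\to\infty$,
$$\mathrm{tp}_{r_n}(a_n(\vec x))=\mathrm{tp}_{r_n}(b_n(\vec x))\quad\text{for all }n,\vec x.$$

**Claim 2.** Suppose $a\sim b$, and some term has value $p$ in both systems. Then $\mathcal N_p\models\varphi(\vec t^{\,a})\leftrightarrow\varphi(\vec t^{\,b})$ for every $\varphi$ and every finite tuple $\vec t$ of terms.

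The ultrafilter derived from $j_{n+1}$ and $(s_0,\dots,s_n)$ is the iterated sum of the ultrafilters $\mathrm{tp}_0(a_m(\vec x))$, $m\le n$. It is therefore the same for $a$ and $b$. These ultrafilters determine equality and membership between values of terms. So $t^a\mapsto t^b$ is an $\in$-isomorphism.

Suppose $x\in X(a)$ and $\mathcal N_p\models\exists y\in\mathcal X\,\psi(x,y)$. Choose $m$ such that $r_n\ge1$ for $n\ge m$. Since $x,\mathcal N_p\in H_m(a)\prec M_m$, there is a witness in $H_m(a)$. By Claim 1 it belongs to $X(a')$ for an extension $a'$ that is unchanged below $m$. By the definition of types, $b$ has an extension $b'\sim a'$, with $r_n$ replaced by $r_n-1$ for $n\ge m$.

Repeat this $\omega$ times, alternating sides and using bookkeeping. We obtain countable $p$-full sets and an isomorphism between them that fixes $p$ and sends $\vec t^{\,a}$ to $\vec t^{\,b}$. Lemma 2.2(b) proves the claim.

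**Bounded systems.** There is a club $C_n\subseteq\lambda_n$ such that the following hold whenever $\delta\in C_n$ and $s\in{}^{<\kappa_0}\lambda_n$ is bounded below $\delta$.

(i) Every $n$-type of an end-extension of $s$ is realized by an end-extension bounded below $\delta$.

(ii) If $f:{}^{<\kappa_0}\kappa_n\to\kappa_n$ and $i_n(f)(s)<\lambda_n$, then $i_n(f)(s)<\delta$.

This is because there are fewer than $\lambda_n$ such types, such functions, and sequences $s$ with a given bound.

By Claim 1, choose a system $a^0$ with $w\in X(a^0)$. The set $S_n\in H_n(a^0)$ is stationary in $M_{n+1}$, hence in $M_n$. Choose
$$\delta_n\in H_n(a^0)\cap S_n\cap j_n(C_n)$$
above the supremum of the $n$th seed of $a^0$. Represent $\delta_n$ by a function $\Delta_n$. We may assume that for every $\vec x$, the ordinal $\Delta_n(\vec x)$ lies in $C_n\cap\operatorname{cof}(\mu)$ and exceeds $\sup a^0_n(\vec x)$. Choose cofinal sequences $\langle\Delta_{n,i}(\vec x):i<\mu\rangle$ in $\Delta_n(\vec x)$. These represent a cofinal sequence $\langle\delta_{n,i}:i<\mu\rangle$ in $\delta_n$.

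Call an extension $a$ of $a^0$ *bounded* if every $a_n(\vec x)$ is bounded below $\Delta_n(\vec x)$. Unions of chains of fewer than $\mu$ bounded systems are bounded. A bounded system $a$ has two further properties.

* Every $f\in X(a)\cap\prod_n\lambda_n$ satisfies $f(n)<\delta_n$ for all $n$. This follows from (ii) in $M_n$, since $f(n)\in H_{n+1}(a)$.
* If $x\in X(a)$ and $\mathcal N_p\models\exists y\in\mathcal X\,\varphi(x,y)$, then $X(b)$ contains a witness for some bounded extension $b$ of $a$.

For the second property, Claim 1 gives an extension $a'$ and a witness $t^{a'}$. By (i), replace each $a'_n(\vec x)$ with an end-extension of $a_n(\vec x)$ that has the same $n$-type and is bounded below $\Delta_n(\vec x)$. The resulting system $b\sim a'$ extends $a$, so $t^b$ is a witness by Claim 2.

**The run.** Build a run of $R$ together with a chain of bounded systems. At stage $i$, take the union $a$ of $a^0$ and the earlier systems; the run so far lies in $X(a)$. Append $\Delta_{n,i}$ at each level $n$. By the second property, a further bounded extension contains an allowed move $(c_i,y_i)$ with $c_i(n)>\delta_{n,i}$ for all $n$. By the first property, $c_i(n)<\delta_n$.

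Hence $\sup_ic_i(n)=\delta_n\in S_n$ for every $n$. This contradicts the choice of $R$. ∎

The proposition also holds on a tail after small forcing. Let $\mathbb B\in V_{\kappa_m}^{\mathcal L}$ be countably closed, and let $H\subseteq\mathbb B$ be generic. In $M_m[H]$ the extenders $j_m(E_n)$, $n\ge m$, lift, and their iterates are the models $M_n[H]$. Closure is retained, as is GCH from $\kappa_m$ on. Correctness about stationarity is retained because, after small forcing, every stationary set contains a ground model stationary set. As in §2.2, $\bigcap_{n\ge m}V_{\lambda+1}^{M_n[H]}=V_{\lambda+1}^{\mathcal L[H]}$.

The same proof in $M_m[H]$ therefore gives Proposition 5.1 in $\mathcal L[H]$, for $\mu<\kappa_m$ and the indices $n\ge m$.

### 5.2. The collapse

Put $\lambda_{-1}=\omega$. Over $V^*$, force with the full-support iteration of $\mathrm{Col}(\lambda_{n-1}^+,\kappa_n^{+n+2})$, and form $W$ as in §2.2. Then $W$ satisfies GCH, and $\lambda_n=\aleph_{2n+2}^W$.

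Fix $\mu=\aleph_k^W$ with $k\ge1$. Choose $m$ with $\mu<\lambda_{m-1}$, and pass to the extension by the first $m$ collapses. The remaining forcing, including $\dot{\mathbb A}$, is $\mu^+$-closed.

Suppose a condition forces that $\dot S_n\subseteq\lambda_n\cap\operatorname{cof}(\mu)$ is stationary for $n\ge m$, and that $\dot F$ is as in Lemma 2.1. Each $S_n$ is added by a forcing of size less than $\lambda_n$. So it contains a stationary set $S'_n\subseteq\operatorname{cof}(\mu)$ from the current ground model. No new $\omega$-sequences are added, so we may assume that the condition forces $S'_n\subseteq\dot S_n$ for all $n\ge m$, for a fixed sequence $\vec S'$.

Consider the following rule on $\prod_{n\ge m}(\lambda_n,\ge)$. At stage $i$, the move $f_i$ must dominate all previously decided values of $\dot F$. The auxiliary move must be a condition that extends the given one and all earlier ones, and decides $\dot F(\langle f_\xi:\xi\le i\rangle)$.

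By the tail form of Proposition 5.1, there is a run with $\sup_if_i(n)\in S'_n$ for all $n\ge m$. A lower bound of its conditions forces $(*)$. Lemma 2.1 gives Theorem B. ∎
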